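# Unitary quantum bounce in anisotropic and closed universes with a positive cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wheeler-DeWitt quantization, in unimodular time, of the diagonal class A Bianchi universes, including the Mixmaster universe. They may contain dust, radiation and any other fluids with $-1/3\le w\le1$. For every self-adjoint extension of the Hamiltonian, we prove that every state with $\Lambda>0$ is a contracting de Sitter packet in the far past and an expanding one in the far future. The two packets are related by a unitary scattering matrix. The shear decays and the anisotropy freezes, so a cosmic no-hair theorem holds without the classical exception for type IX. We also bound the time that a closed universe can spend at small volume. Up to powers of $\Lambda$, the bound is $e^{S}$, where $S=24\pi^2/\Lambda$ is the de Sitter entropy, and this exponent is optimal for the Mixmaster universe. These results extend the bounce found for the flat dust universe through its correspondence with the hydrogen atom.

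## 1 Introduction

The singularity theorems show that general relativity cannot describe the beginning of the universe [1]. Minisuperspace models allow one to ask whether Wheeler-DeWitt (WDW) quantization [2] does better. The question requires a clock, and unimodular gravity supplies one: the four-volume $T$, which is conjugate to $\Lambda$ [3]. The WDW equation then becomes a Schrödinger equation with $\Lambda$ as the energy.

Sahota, Mukherjee and Shankaranarayanan [4] showed that, for a flat Friedmann-Lemaître-Robertson-Walker (FLRW) universe with dust, this is the radial equation of the hydrogen atom. They chose the Dirichlet boundary condition and exhibited a bounce numerically for one family of wave packets. The bound states were treated in [5], and Guo [6] obtained the Green's function and spectral measure of the same operator. Ref. [4] notes that radiation breaks the correspondence, and asks whether $\Lambda$ suppresses anisotropy in the quantum theory.

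Bounces are also known in other separable models, notably the flat universe with a massless scalar field [7, 8]. Gryb and Thébault [7] expected their qualitative findings to extend to Bianchi IX. For non-separable models, self-adjoint extensions are known to exist [9, 10], but we know of no general description of their dynamics. Quantum isotropization has been studied semiclassically [11] and for the Chern-Simons state [12]. Classically, Wald's theorem [13] gives isotropization for the expanding Bianchi models other than type IX, which may recollapse.

The difficulty is that the anisotropic Hamiltonian has an indefinite kinetic term and a large family of self-adjoint extensions. An extension can couple all the anisotropy modes at the singularity. We avoid describing the extensions by proving estimates that hold on the domain of every one of them. This gives the complete asymptotic dynamics for $\Lambda>0$ (Theorem 1) and a lifetime bound with the optimal exponent (Theorem 2). For isotropic models Theorem 1 reduces to standard one-dimensional scattering theory. The new content lies in the non-separable models and in the arbitrariness of the extension.

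We borrow Kato's smoothness criterion [14], the long-range phases of Dollard and Yafaev [15], and the logarithmic convexity method of Agmon and Nirenberg [16]. Related spectral problems for wave operators, on spacetimes without a singular end, are treated in [17].

Section 2 sets up the classical models and Sec. 3 quantizes them. Section 4 establishes the bounce. Section 5 derives the no-hair and lifetime results, and Sec. 6 discusses their scope. The technical proofs are in the appendices.

We set $\hbar=c=8\pi G=1$. A prime denotes $\partial_v$, and inner products are antilinear in the first entry.

## 2 Bianchi universe with fluids and cosmological constant

We take the metric

$$ds^2=-N^2d\tau^2+v^{2/3}\sum_i e^{2\beta_i}(\omega^i)^2,\qquad d\omega^1=-n_1\,\omega^2\wedge\omega^3\ \ \text{(and cyclically)},$$

with $\beta_{1,2}=\beta_+\pm\sqrt3\beta_-$ and $\beta_3=-2\beta_+$. The spatial cell has unit coordinate volume, so $v$ is its proper volume. With $z_i=n_ie^{2\beta_i}$, the spatial curvature is

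$${}^{3}R=-\tfrac12v^{-2/3}\mathcal V,\qquad \mathcal V=(z_1-z_2)^2+z_3^2-2z_3(z_1+z_2).$$

Outside type IX, the axes can be labelled so that $z_3(z_1+z_2)\le0$. Then $\mathcal V\ge0$, and we put $c_0=0$.

For type IX on $S^3$ we have $n_i=(16\pi^2)^{1/3}$, and we put $c_0=(16\pi^2)^{2/3}$. The Schur and arithmetic-geometric mean inequalities give $\mathcal V\ge-3(z_1z_2z_3)^{2/3}=-3c_0$, with equality at $\beta=0$.

### 2.1 Canonical formulation

We add finitely many comoving fluids with densities $\rho_jv^{-1-w_j}$, where $\rho_j\ge0$ and $-1/3\le w_j\le1$. As in [4], the $\rho_j$ are parameters. The Hamiltonian constraint is

$$-\frac34vP_v^2+\frac{P_+^2+P_-^2}{12v}-\frac v2\,{}^{3}R+v\Lambda+\sum_j\rho_jv^{-w_j}\approx0. \tag{2.1}$$

In the unimodular gauge $N=1/v$, the Hubble parameter is $\mathcal H=\frac13\,dv/dT$. The shear scalar is $\sigma^2=(P_+^2+P_-^2)/12v^2$.

## 3 Quantization of the Bianchi universe with cosmological constant

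We solve (2.1) for $\Lambda$ and use the ordering of [4]. This gives $\hat\Lambda=\frac34H$, where

$$H=-\partial_v^2-A(v)+c_0v^{-2/3},\qquad A(v)=v^{-2}K+\sum_jv^{-\gamma_j}U_j(x) \tag{3.1}$$

acts in $L^2(\mathbb R_+\times M)$. Here $M$ is the $\beta$-plane with metric $h=9(d\beta_+^2+d\beta_-^2)$, and $K=-\Delta_M$. Curvature contributes $U_0=\mathcal V/3+c_0$ with $\gamma_0=2/3$. Each fluid contributes $U_j=4\rho_j/3$ with $\gamma_j=1+w_j$. For two-dimensional $M$, this ordering is equivalent to the Laplace-Beltrami one.

We use only the following properties:

- $M$ is a complete Riemannian manifold, or a point.
- The finitely many $U_j$ are smooth and non-negative.
- $2/3\le\gamma_j\le2$ and $c_0\ge0$.

Massless scalar fields are therefore allowed as extra directions in $M$. The model of [4] is the case in which $M$ is a point and the only term in $A$ is dust.

We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $\mathfrak h=L^2(M)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for those of the full space. We take $A(v)$ to be the Friedrichs operator in $\mathfrak h$. As quadratic forms,

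$$\tfrac23A\le-vA'\le2A,\qquad 0\le v^2A''\le6A. \tag{3.2}$$

On $C_c^\infty(\mathbb R_+\times M)$ the operator (3.1) is real and symmetric, so it has self-adjoint extensions by von Neumann's theorem. **From now on $H$ is any one of them.** States evolve as

$$\Psi(t)=e^{-iHt}\psi,\qquad t=3T/4.$$

This is the complex conjugate of the convention in [4].

### 3.1 Stationary states beyond the hydrogen atom

Put $E=k^2=4\Lambda/3>0$. The WDW equation is

$$u''+(q+A)u=0,\qquad q=E-c_0v^{-2/3}. \tag{3.3}$$

It is a wave equation with $v$ as its time. The function $q$ is negative below $v_*=(c_0/E)^{3/2}$, and the corresponding barrier exponent is

$$S=2\int_0^{v_*}\sqrt{-q}\,dv=2kv_*. \tag{3.4}$$

For type IX, $v_*=2\pi^2(3/\Lambda)^{3/2}$ is the throat volume of de Sitter space, and $S=24\pi^2/\Lambda$ is its entropy [18]. For the other types, $S=0$.

Let $v_0=\max(8v_*,C_0/k)$, where $C_0$ is a large absolute constant fixed in Appendix B. For $v\ge v_0$ set $\Omega=(q+A)^{1/2}$ and

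$$F_v(u)=|\Omega^{1/2}u|^2+|\Omega^{-1/2}u'|^2,\qquad [w,u]=(w,u')-(w',u),\qquad j(u)=\operatorname{Im}(u,u').$$

Let $X$ be the space of Cauchy data $(u,u')$ with finite $F_v$. These norms are equivalent, uniformly for $v$ and $E$ in compact sets, and $|j|\le F_v/2$.

The Coulomb phase of [4] generalizes to

$$\Theta_k=kv+\frac{\theta}{2k},\qquad \theta(v,x)=\int_1^v\mathcal U(s,x)\,ds,\qquad \mathcal U=\sum_jv^{-\gamma_j}U_j-c_0v^{-2/3}.$$

On compact subsets of $M$, the function $\theta$ and its $x$-derivatives are $O(v^{1/3})$. Hence, for $b\in C_c^\infty(M)$,

$$(H-E)\,e^{\pm i\Theta_k}b=\Big(\frac{\mathcal U^2}{4k^2}\mp\frac{i\,\mathcal U'}{2k}-v^{-2}K\Big)e^{\pm i\Theta_k}b=O(v^{-4/3}). \tag{3.5}$$

**Proposition 1** (Appendix C). *Every solution of (3.3) with data in $X$ has an expanding amplitude $a_+\in\mathfrak h$ and a contracting amplitude $a_-\in\mathfrak h$, defined by*

$$\lim_{v\to\infty}[e^{\pm i\Theta_k}b,u]=\pm2ik\,(b,a_\pm),\qquad b\in C_c^\infty(M). \tag{3.6}$$

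*They satisfy $k|a_\pm|^2\le CF_v(u)$ for $v\ge v_0$, and*

$$j(u)=k\big(|a_+|^2-|a_-|^2\big). \tag{3.7}$$

*If $a_+=a_-=0$, then $u=0$.*

### 3.2 Singularity avoidance

The next estimate involves no boundary condition.

**Proposition 2** (Appendix B). *Suppose that $\psi$ and $f=(H-E)\psi$ are square integrable, with $H$ acting in the sense of distributions. For $0<\varepsilon\le1/(kv_0^3)$, put $\mathcal N=\varepsilon\|\psi\|^2+\varepsilon^{-1}\|f\|^2$. Then, with an absolute constant $C$,*

$$F_v(\psi)\le C\mathcal N\quad(v\ge v_0), \tag{3.8}$$

$$|\psi(v)|^2\le C\,m(E)\,\mathcal N\quad(v>0),\qquad m(E)=k^{-1}(1+S)^2e^{S}. \tag{3.9}$$

*Moreover, for $v_1\ge v_0$,*

$$\operatorname{Im}\int_{v_1}^\infty(\psi,H\psi)\,dv=j(\psi)\big|_{v_1}. \tag{3.10}$$

Take a unit vector $\psi\in D(H)$ and apply (3.9) to $\Psi(t)$ at any fixed $E$. The probability density of the volume is then bounded at all times by $B=C(c_0)(1+\|H\psi\|^2)$. Therefore

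$$\operatorname{Prob}_T(v<V)\le BV,\qquad \langle v\rangle_T\ge\frac1{2B}.$$

No probability accumulates at the singularity, even for extensions that violate DeWitt's condition $\Psi|_{v=0}=0$.

## 4 Evolution of the wave packets and quantum bounce

For $\varphi(k,x)\in L^2(\mathbb R_+\times M)$ and $\pm t>0$, define the de Sitter packet

$$(J(t)\varphi)(v,x)=\frac1{\sqrt{2|t|}}\exp\Big[\pm i\Big(\frac{v^2}{4|t|}+\frac{|t|\,\theta(v,x)}{v}-\frac\pi4\Big)\Big]\,\varphi\Big(\frac v{2|t|},x\Big). \tag{4.1}$$

The map $J(t)$ is unitary. Its component with wave number $k$ sits at $v=2k|t|=\sqrt{3\Lambda}\,|T|$, which is flat de Sitter space in unimodular time.

**Theorem 1.** *For every self-adjoint extension, the strong limits*

$$W_\pm=\lim_{t\to\pm\infty}e^{iHt}J(t)$$

*exist. They are unitary maps onto the whole spectral subspace $\hat\Lambda>0$, and $HW_\pm=W_\pm k^2$. Thus every state $\psi$ in that subspace has unique profiles $\varphi_\pm$ such that*

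$$\|\Psi(t)-J(t)\varphi_\pm\|\to0\qquad(t\to\pm\infty). \tag{4.2}$$

*They are related by $\varphi_+(k)=\mathbb S(k)\varphi_-(k)$, with $\mathbb S(k)$ unitary on $L^2(M)$. The positive spectrum is purely absolutely continuous.*

We prove this in four steps.

**Step 1: existence.** Let $\eta(v)$ be a smooth step that vanishes near $0$ and equals $1$ for large $v$. For $\varphi\in C_c^\infty$ define

$$\Phi_\pm(t)=\frac1{\sqrt{2\pi}}\int dk\,e^{-ik^2t}\,\eta\,e^{\pm i\Theta_k}\varphi(k),\qquad r_k=(H-k^2)\big(\eta\,e^{\pm i\Theta_k}\varphi(k)\big).$$

Then $(\partial_t+iH)\Phi_\pm=i\,\Xi$, where $\Xi(t)=(2\pi)^{-1/2}\int dk\,e^{-ik^2t}r_k$. Appendix D shows that $\Phi_\pm(t)\in D(H)$, and that

$$\int\|\Xi\|\,dt<\infty,\qquad \lim_{t\to\pm\infty}\|\Phi_\pm-J\varphi\|=0,\qquad \lim_{t\to\mp\infty}\|\Phi_\pm\|=0. \tag{4.3}$$

Hence $e^{iHt}\Phi_\pm(t)$ converges as $t\to\pm\infty$, and by density $W_\pm$ exist as isometries. A shift $t\to t+s$ in $\Phi_\pm$ multiplies $\varphi$ by $e^{-ik^2s}$, which gives $HW_\pm=W_\pm k^2$. The ranges of $W_\pm$ therefore reduce $H$ and lie in the subspace $\hat\Lambda>0$.

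**Step 2: time spent at finite volume.** Let $\psi$ have spectral support in a compact interval $I\subset(0,\infty)$. Choose a real Schwartz function $\vartheta$ with $\vartheta(0)=1$ and compactly supported Fourier transform, and set

$$\psi_E^L=\frac1{\sqrt{2\pi}}\int\vartheta(t/L)\,e^{iEt}\,\Psi(t)\,dt.$$

This vanishes unless $E$ is within $O(1/L)$ of $I$. Plancherel's theorem gives

$$\int\|\psi^L_E\|^2dE=C_1L\|\psi\|^2,\qquad \int\|(H-E)\psi^L_E\|^2dE=C_2L^{-1}\|\psi\|^2.$$

Apply (3.9) with $\varepsilon=1/L$, integrate over $E$, and let $L\to\infty$. Since $m$ is continuous and decreasing, Plancherel's theorem and Fatou's lemma give

$$\int|\Psi(t,v)|^2dt\le C\,m(\min I)\,\|\psi\|^2\qquad\text{for all }v>0. \tag{4.4}$$

Fix $v_1>v_0(\min I)$. The same argument with (3.8) shows that the Cauchy data of $\Psi(t)$ at $v_1$ belong to $L^2(dt;X)$.

It follows that $\psi_E^L$ converges to the time Fourier transform $\hat\Psi_E$, in $L^2(dE\,dv;\mathfrak h)$ on bounded $v$-intervals. Its data at $v_1$ converge in $L^2(dE;X)$, while $(H-E)\psi^L_E\to0$. Pass to a subsequence and use continuous dependence on data and source (Appendix A). For almost every $E$, the function $\hat\Psi_E$ solves (3.3) with data in $X$. Denote its amplitudes by $a_\pm(E)$.

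**Step 3: the amplitudes give the profiles.** Integrate $\frac{d}{dt}\langle\Phi_\pm,\Psi\rangle=-i\langle\Xi,\Psi\rangle$ over all $t$ and use (4.3):

$$\langle W_\pm\varphi,\psi\rangle=\mp i\int dt\,\langle\Xi,\Psi\rangle=\mp i\int dk\int dv\,(r_k,\hat\Psi_{k^2})=\int2k\,\big(\varphi(k),a_\pm(k^2)\big)\,dk. \tag{4.5}$$

The interchange of integrals is justified by (3.5) and (4.4). The last equality is Green's formula (A.2) together with (3.6).

**Step 4: completeness.** The function $n(t)=\int_0^{v_1}|\Psi|^2dv$ is integrable by (4.4). Conservation of the norm and (3.10) give

$$\frac{dn}{dt}=-2j(\Psi(t))\big|_{v_1},$$

which is integrable by Step 2. Hence $n(\pm\infty)=0$ and the total flux vanishes. By Plancherel's theorem and (3.7),

$$\int k\,\big(|a_+(E)|^2-|a_-(E)|^2\big)\,dE=0. \tag{4.6}$$

Suppose that $\psi$ is orthogonal to the range of $W_+$. Then $a_+=0$ almost everywhere by (4.5), and so $a_-=0$ by (4.6). Proposition 1 gives $\hat\Psi_E=0$, whence $\psi=0$.

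The range of $W_+$ reduces $H$, so the restriction to compact $I$ loses nothing. The argument for $W_-$ is the same. Finally, $\mathbb S=W_+^*W_-$ is unitary and commutes with $k$, so it acts separately at each $k$. This proves Theorem 1. ∎

## 5 Physical relevance: cosmic no-hair and the lifetime of a closed universe

Theorem 1 determines the late-time geometry of every normalized state with $\Lambda>0$. The following limits are taken as $T\to\pm\infty$.

*Volume and anisotropy.* By (4.1) and (4.2), the joint distribution of $(v/|T|,x)$ converges in total variation to that of $(\sqrt{3\Lambda},x)$ under $|\varphi_\pm|^2dk\,dx$. Thus the anisotropy freezes. The spatial curvature is $O(|T|^{-2/3})$ in probability, and the fluid densities are $O(|T|^{-1-w_j})$.

*Hubble parameter.* We have $\mathcal H=p/2$, where $p=-i\partial_v$ is defined by extending $\Psi$ by zero to $v<0$. For $\varphi\in C_c^\infty$, differentiating (4.1) gives $\|pJ\varphi\mp Jk\varphi\|\to0$. Replacing $\varphi$ by $(\pm k-z)^{-1}\varphi$, with $z$ non-real, gives the corresponding statement for resolvents. By density, $\mathcal H$ converges in distribution to $\pm\sqrt{\Lambda/3}$.

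*Shear.* Here $\sigma^2=\frac34v^{-2}K$, and $\|\sigma^2J\varphi\|=O(|t|^{-4/3})$ for $\varphi\in C_c^\infty$. Chebyshev's inequality and density give

$$\operatorname{Prob}_T\big(\sigma^2>|T|^{-4/3+\delta}\big)\to0\qquad\text{for every }\delta>0. \tag{5.1}$$

A positive cosmological constant therefore does suppress anisotropy, which answers the question raised in [4].

The first limit also accounts for the persistent volume fluctuations reported there. The packets of [4] have a $k$-distribution proportional to $k^{2\kappa+1}e^{-\lambda k^2}$. The limiting distribution of $v/|T|$ then has relative variance

$$\frac{(\kappa+1)\,\Gamma(\kappa+1)^2}{\Gamma(\kappa+3/2)^2}-1.$$

This is the conserved spread of $\sqrt\Lambda$. It depends on neither the matter content nor the extension.

Type IX is included in all these statements. A classically recollapsing universe must therefore escape to de Sitter expansion, possibly after many cycles. The next result bounds the delay.

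**Theorem 2.** *(a) For every extension and every unit state with $\hat\Lambda$-spectrum in $[\Lambda,\infty)$, where $\Lambda>0$,*

$$\int_{-\infty}^\infty\operatorname{Prob}_T(v<V)\,dT\le C\,\frac{V}{\sqrt\Lambda}\,(1+S)^2e^{S}. \tag{5.2}$$

*Here $S=S(\Lambda)$ is given by (3.4), and $C$ is an absolute constant.*

*(b) Consider a fixed type IX or closed FLRW model whose fluids have $w_j>-1/3$, and let $0<\delta<1$. For all sufficiently small $\Lambda$ there are an extension and a unit state, with $\hat\Lambda$-spectrum in $[(1-\delta)\Lambda,(1+\delta)\Lambda]$, such that*

$$\operatorname{Prob}_T(v<v_*)\ge1-\delta\qquad\text{for all }|T|\le e^{(1-\delta)S}. \tag{5.3}$$

Part (a) follows by integrating (4.4) over $v<V$ and removing the upper spectral cutoff with Fatou's lemma. Part (b) is proved in Appendix E.

Outside type IX, (5.2) is a constant multiple of the time a classical de Sitter universe spends below $V$. For type IX, consider the supremum of the left side of (5.2) over extensions and states, at $V=v_*$. The two parts together show that it equals

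$$\exp\Big[\frac{24\pi^2}{\Lambda}\,\big(1+o(1)\big)\Big]\qquad(\Lambda\to0).$$

This exponent is familiar from Vilenkin's semiclassical tunnelling amplitude for the isotropic universe [19]. Here it bounds the lifetime with the anisotropy treated exactly.

## 6 Results and discussions

The bounce of [4] does not depend on the hydrogen correspondence, on the Dirichlet condition, or on the choice of wave packet. It persists with radiation, shear and spatial curvature, including the full Mixmaster potential. For $\Lambda>0$, the extension enters the asymptotic dynamics only through the unitary matrix $\mathbb S(k)$. The restriction on the sign of $\Lambda$ is necessary, since negative $\Lambda$ admits bound states [5].

The results concern homogeneous models, the unimodular clock and the ordering (3.1). Other clocks can behave differently [8]. The late-time limits hold in distribution, and we do not assert convergence of unbounded moments. We have not computed $\mathbb S(k)$ for the Mixmaster model. Nor do we claim that dust dominates near the bounce, which a matter-bounce calculation of the perturbation spectrum would have to examine separately.

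## Appendix A: Cauchy problem in the volume

The equation $(H-E)u=f$ is a wave equation for the metric $-dv^2+v^2h$. This metric is globally hyperbolic because $M$ is complete. Call a function *regular* if it is smooth and has compact support in $M$ over each compact $v$-interval. Data in $C_c^\infty(M)$ and a regular source determine a unique regular solution [20].

Let $\mathfrak h_1$ be the form domain of $A$, which is independent of $v$, and let $\mathfrak h_{-1}$ be its dual. Let $\Omega^2$ be $A$ plus any positive, locally Lipschitz function of $v$, and define

$$e_1=|u'|^2+|\Omega u|^2,\qquad e_0=|u|^2+|\Omega^{-1}u'|^2.$$

If $u''+\Omega^2u=-g$, then

$$e_1'=(u,(\Omega^2)'u)-2\operatorname{Re}(u',g),\qquad e_0'=(u',(\Omega^{-2})'u')-2\operatorname{Re}(\Omega^{-2}u',g). \tag{A.1}$$

By (3.2) and Gronwall's inequality, each of $e_1$ and $e_0$ controls the solution on compact intervals, in both directions. The solution map therefore extends continuously to sources in $L^2_{\rm loc}(dv;\mathfrak h)$ and to two classes of data. Data in $\mathfrak h_1\times\mathfrak h$ give *finite-energy* solutions, and data in $\mathfrak h\times\mathfrak h_{-1}$ give *weak* solutions.

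Identities for regular functions pass, in integrated form, to these limits whenever their terms are continuous. In particular, for finite-energy $w$ and weak $u$,

$$[w,u]'=((H-E)w,u)-(w,(H-E)u),\qquad |[w,u]|^2\le e_1(w)\,e_0(u). \tag{A.2}$$

Every distributional solution $\psi\in L^2_{\rm loc}(dv;\mathfrak h)$ with such a source is a weak solution. To see this, subtract a weak solution so that $f=0$. For a regular homogeneous solution $w$ and a smooth step $\eta$, put

$$\ell(w)=\langle(H-E)(\eta w),\psi\rangle.$$

This is independent of $\eta$ and bounded by the energy norm of $w$. Hence $\ell(w)=[w,\tilde\psi]$ for some weak homogeneous solution $\tilde\psi$. By (A.2), the functional associated with $\psi-\tilde\psi$ vanishes.

Given a test function $\phi$, solve $(H-E)w=\phi$ with zero data below its support, and place the step above its support. Testing the equation for $\psi-\tilde\psi$ against $(1-\eta)w$ gives $\langle\phi,\psi-\tilde\psi\rangle=0$. Thus $\psi=\tilde\psi$.

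## Appendix B: Estimates independent of the self-adjoint extension

Rescaling $v$ preserves the class (3.1), so we set $k=1$. Then $v_0=\max(4S,C_0)$. All constants $C$ in this appendix are absolute.

### B.1 An adiabatic invariant

For $v\ge v_0$ we have $\Omega^2=q+A\ge3/4$. By (3.2),

$$(\Omega^2)'=\Omega B_1\Omega,\qquad(\Omega^2)''=\Omega B_2\Omega,\qquad\|B_i\|\le Cv^{-i}.$$

Write $Y=(\Omega^2)'$ and $R=(\Omega^2+s^2)^{-1}$, and define

$$Z=\frac4\pi\int_0^\infty s^2R^2YR\,ds.$$

Since $R'=-RYR$, the integrand of $Z'$ is $s^2\big(R^2Y'R-RYR^2YR-2R^2YRYR\big)$.

We have $\|s^2R\|\le1$ and $\|\Omega^aR\|\le C(1+s)^{a-2}$ for $0\le a\le2$. After conjugation by $\Omega^a$, with $a=0$ or $1/2$, the two integrands are therefore bounded by $Cv^{-1}(1+s)^{-2}$ and $Cv^{-2}(1+s)^{-2}$. Thus

$$\|\Omega^aZ\Omega^{-a}\|\le Cv^{-1},\qquad\|\Omega^aZ'\Omega^{-a}\|\le Cv^{-2}\qquad(a=0,\tfrac12). \tag{B.1}$$

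For $b\in C_c^\infty(M)$ put $\mu(s)=(Rb,YRb)$. Then $\mu=O(s^{-4})$ and $\partial_s\mu=-4s\operatorname{Re}(R^2b,YRb)$. Differentiating $\Omega^{-1}=\frac2\pi\int R\,ds$ and $\Omega=\frac2\pi\int(1-s^2R)\,ds$, and integrating by parts in $s$, we find

$$2\operatorname{Re}(b,Zb)=-\frac2\pi\int s\,\partial_s\mu\,ds=\frac2\pi\int\mu\,ds=-(b,(\Omega^{-1})'b),$$

$$2\operatorname{Re}(\Omega^2b,Zb)=\frac8\pi\int s^2\Big(\mu+\frac s4\partial_s\mu\Big)ds=\frac2\pi\int s^2\mu\,ds=(b,\Omega'b).$$

For $(H-E)u=f$, direct differentiation gives

$$F'=(u,\Omega'u)+(u',(\Omega^{-1})'u')-2\operatorname{Re}(f,\Omega^{-1}u').$$

The two identities for $Z$ cancel the first two terms. Hence $Q=F+2\operatorname{Re}(u',Zu)$ satisfies

$$Q'=2\operatorname{Re}(u',Z'u)-2\operatorname{Re}(f,\Omega^{-1}u'+Zu). \tag{B.2}$$

We also need $P=\operatorname{Re}(u',\Omega^{-2}u)$, for which

$$P'=|\Omega^{-1}u'|^2-|u|^2-\operatorname{Re}(\Omega^{-1}u',B_1\Omega^{-1}u)-\operatorname{Re}(f,\Omega^{-2}u). \tag{B.3}$$

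Now let $u$ solve the damped equation

$$(H-E)u=\varepsilon\,\Omega^{-1}u',\qquad0\le\varepsilon\le C_0^{-3},$$

with finite-energy data at $v_1\ge v_0$. The damping is a bounded operator, so the solution exists by iteration. Equations (B.1)–(B.3) give

$$(Q+\varepsilon P)'\le-\varepsilon\,(1-C/v-C\varepsilon)\,e_0+Cv^{-2}F.$$

Choose $C_0$ so large that the bracket is at least $1/2$ and $F/2\le Q+\varepsilon P\le2F$. Gronwall's inequality yields

$$\sup_{v\ge v_1}F_v(u)+\varepsilon\int_{v_1}^\infty e_0(u)\,dv\le CF_{v_1}(u). \tag{B.4}$$

Since $(\Omega^2)'\le q'$ and $q'$ is integrable, (A.1) shows that $e_1$ is bounded for these solutions. For an arbitrary source it gives

$$e_1(v)^{1/2}\le C\Big(e_1(v_1)^{1/2}+\int_{v_1}^v|f|\Big). \tag{B.5}$$

### B.2 Proof of (3.8) and (3.10)

Let $\psi$ and $f=(H-E)\psi$ be square integrable on $(v_1,\infty)$. By (B.3),

$$P'\ge\tfrac12|\Omega^{-1}\psi'|^2-C(|\psi|^2+|f|^2),\qquad|P|\le C|\Omega^{-1}\psi'|\,|\psi|.$$

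Let $\zeta$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Multiply the first inequality by $\zeta(v/V)^2$, integrate by parts, and absorb the cutoff term by the Cauchy-Schwarz inequality. Letting $V\to\infty$ shows that $e_0(\psi)$ is integrable.

Pair $\psi$ with a damped solution $u$, with $\varepsilon>0$. By (A.2), $[u,\psi]\to0$ along a sequence $v\to\infty$. Green's formula and (B.4) then give

$$\big|[u,\psi](v_1)\big|\le CF_{v_1}(u)^{1/2}\big(\varepsilon^{1/2}\|\psi\|+\varepsilon^{-1/2}\|f\|\big).$$

The norm $F^{1/2}$ is self-dual under the Wronskian, and finite-energy data are dense in $X$. This proves (3.8), using only norms on $(v_1,\infty)$.

If $\psi$ has finite-energy data, (B.5) gives $e_1(\psi)\le C_\psi v$. Hence $|[\psi,\psi]|^2\le C_\psi\,v\,e_0(\psi)$, which tends to zero along a sequence. Then (3.10) follows from (A.2).

For general data $\xi\in X$, fix $\varepsilon>0$. By (B.4), the damped solution map $\xi\mapsto u_\xi$ extends continuously from $X$ to the graph norm on $(v_1,\infty)$. By (3.8), $u_\xi$ still has data $\xi$. Choose finite-energy data $\xi_n\to\xi$, apply (3.10) to $\psi+u_{\xi_n-\xi}$, and pass to the limit.

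### B.3 Proof of (3.9)

For $v\ge v_0$, (3.9) follows from (3.8). For $v\le v_0$, use (A.1) with

$$\Omega^2=A+|q|+v_0^{-2},\qquad g=f-(2q_-+v_0^{-2})\psi,\qquad q_-=\max(-q,0).$$

Since $A'\le0$, we obtain

$$e_0'\ge-G\,e_0-2v_0|f|\,e_0^{1/2},\qquad G=\frac{(|q|')_+}{|q|+v_0^{-2}}+2\sqrt{q_-}+v_0^{-1}. \tag{B.6}$$

The function $|q|$ increases only above $v_*$, where it stays between $0$ and $1$. Hence

$$\int_0^{v_0}G\,dv\le\ln(1+v_0^2)+S+1.$$

Integrating (B.6) backwards from $v_0$ gives

$$|\psi(v)|^2\le Cv_0^2e^S\big(F_{v_0}(\psi)+v_0^3\|f\|^2\big). \tag{B.7}$$

Together with (3.8) and $\varepsilon\le v_0^{-3}$, this proves (3.9). For a finite-energy homogeneous solution, the same calculation gives

$$e_1'\le G\,e_1\qquad(v\le v_0). \tag{B.8}$$

## Appendix C: Asymptotic amplitudes of the stationary states

Let $u$ solve (3.3) with data in $X$. By (B.4) with $\varepsilon=0$, both $F_v(u)$ and $|u(v)|$ are bounded at large $v$. The limit (3.6) therefore exists, by (3.5) and (A.2).

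For $w=e^{\pm i\Theta_k}b$ we have $(w,Aw)\to0$, so $\limsup F_v(w)\le2k|b|^2$. The inequality $|[w,u]|^2\le F_v(w)F_v(u)$ then gives $a_\pm\in\mathfrak h$, with the stated bound.

By continuity, it suffices to prove (3.7) for regular $u$. For these, $e_1$ is bounded by (B.5). Constants below may depend on $u$ and $E$.

**Decay of the anisotropy energy.** Put

$$D=e_1-qe_0=(u,Au)+\big(u',(1-q\Omega^{-2})u'\big)\ge(u,Au),\qquad \Pi=\operatorname{Re}\big(u',(1-q\Omega^{-2})u\big).$$

The quantity $\Pi$ is bounded. From (A.1), (3.2) and (3.3),

$$D'\le-\frac2{3v}(u,Au)+O(v^{-5/3}),\qquad\Pi'=D-2(u,Au)+O(v^{-1}).$$

Thus $\tilde D=D-\Pi/3v$ obeys $\tilde D'\le-\tilde D/3v+O(v^{-5/3})$. This gives $D=O(v^{-1/3})$, and in particular

$$v^{-2}|\nabla u|=O(v^{-7/6}). \tag{C.1}$$

**Local convergence.** Fix a real $\chi\in C_c^\infty(M)$. Replace each $U_j$ by a non-negative $\tilde U_j\in C_c^\infty(M)$ that agrees with it near the support of $\chi$. By (C.1), $\chi u$ solves the modified equation with a source of norm $O(v^{-7/6})$.

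Let $y$ solve the modified homogeneous equation, with the same data as $\chi u$ at a large $v_2$. By (B.5),

$$|\chi u-y|+|\chi u'-y'|=O(v_2^{-1/6})\qquad\text{uniformly for }v\ge v_2. \tag{C.2}$$

The function $Ky$ solves the modified equation with a source bounded by

$$\sum_jv^{-\gamma_j}\big|[K,\tilde U_j]y\big|\le Cv^{-2/3}\big(1+|Ky|^{1/2}\big).$$

Here we used $|\nabla y|^2\le|y|\,|Ky|$. Applying (B.5) to the running supremum of $|Ky|$ gives $|Ky|=O(v^{2/3})$. Hence

$$y''+(E+\tilde{\mathcal U})y=O(v^{-4/3})\quad\text{in }\mathfrak h.$$

The derivative of $e^{\mp i\tilde\Theta_k}(y'\pm i\tilde\Theta_k'y)$ is then $O(v^{-4/3})$, so this expression converges in $\mathfrak h$. Since $v_2$ is arbitrary, (C.2) and (3.6) imply the strong convergence

$$\chi\,e^{\mp i\Theta_k}(u'\pm i\Theta_k'u)\to\pm2ik\,\chi a_\pm.$$

Subtracting the two squared norms gives

$$j(\chi u)\to k\big(|\chi a_+|^2-|\chi a_-|^2\big).$$

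**No flux escapes to infinity in $M$.** Equation (3.3) gives

$$j(\chi u)'=-2v^{-2}\operatorname{Im}(\chi u\nabla\chi,\nabla u).$$

By (C.1), the total change of $j(\chi u)$ on $[v_0,\infty)$ is at most $C\sup|\nabla\chi|$ when $0\le\chi\le1$. Completeness of $M$ provides cutoffs $\chi\to1$ with $\sup|\nabla\chi|\to0$. This proves (3.7).

Polarizing (3.7) expresses the Wronskian of any two solutions through their amplitudes. If $a_\pm=0$, the Wronskian of $u$ with every solution with data in $X$ vanishes, and so $u=0$. ∎

## Appendix D: Stationary phase for the wave packets

Let $\varphi$ be supported in $k_1\le k\le k_2$ and in a compact subset of $M$. Consider the cone

$$\pm t>0,\qquad k_1|t|\le v\le4k_2|t|.$$

Outside it, $|\pm v-2kt|$ is at least a constant times $v+|t|$, while each $k$-derivative of $e^{\pm i\theta/2k}$ costs only $O(v^{1/3})$. Repeated integration by parts shows that $\Phi_\pm$, its derivatives, and $\Xi$ decay there faster than every power of $1+v+|t|$.

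For fixed $t$, the function $\Phi_\pm$ thus decays rapidly in $v$, vanishes near $v=0$, and has compact support in $M$. It is therefore a limit of test functions in the graph norm, and it lies in the domain of every extension.

Inside the cone, the phase is

$$\pm|t|\big(kv/|t|-k^2+O(|t|^{-2/3})\big),$$

where the error estimate holds with all $k$-derivatives. The critical point is non-degenerate and lies at $v/2|t|+O(|t|^{-2/3})$. Evaluating the phase at $v/2|t|$ instead changes it by $O(|t|^{-1/3})$. The stationary phase formula therefore gives, pointwise and uniformly,

$$\Phi_\pm=J(t)\varphi+O(|t|^{-5/6}).$$

By (3.5), the amplitude in $\Xi$ is $O(v^{-4/3})$ with all its $k$-derivatives. Hence $\Xi=O(|t|^{-1/2-4/3})$ pointwise.

The cone has width $O(|t|)$ in $v$. The $L^2$ norms of $\Phi_\pm-J\varphi$ and $\Xi$ are thus $O(|t|^{-1/3})$ and $O(|t|^{-4/3})$, which proves (4.3).

## Appendix E: Optimality of the de Sitter exponent

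Rescale to $k=1$, so that $v_*=S/2$ and $q=1-(v_*/v)^{2/3}$. Fix a small $\alpha>0$, to be chosen in terms of $\delta$, and put $v_1=(1-\alpha)v_*$.

In the rescaled variables, the expectation of $A(v_1)$ in a fixed unit vector $b\in C_c^\infty(M)$ tends to $(1-\alpha)^{-2/3}(b,U_0b)/c_0$ as $\Lambda\to0$. Since $\inf U_0=0$, we can choose a real $b$ such that

$$(b,A(v_1)b)\le\alpha^4/2$$

for all small $\Lambda$. Let $u$ be the real regular solution of (3.3) with data $(b,0)$ at $v_1$.

**Growth inside the barrier.** Write $u=n\hat u$ with $|\hat u|=1$, and put $\nu=|\hat u'|^2+(\hat u,A\hat u)$. Pairing (3.3) with $\hat u$ and with $\hat u'$ gives

$$\frac{n''}n\ge-q-\nu,\qquad\nu'=-4\frac{n'}n|\hat u'|^2+(\hat u,A'\hat u). \tag{E.1}$$

Move downwards from $v_1$, where $n=1$, $n'=0$ and $n''>0$. As long as $n'\le0$, (3.2) gives $\nu'\ge-2\nu/v$. For $v\ge\alpha v_*$ this implies

$$\nu\le\alpha^2/2\le\alpha(-q),$$

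because $-q\ge2\alpha/3$ below $v_1$. Consequently

$$n''\ge\omega^2n,\qquad\omega^2=(1-\alpha)(-q).$$

This inequality keeps $n'$ negative, so it holds on all of $[\alpha v_*,v_1]$.

Since $\omega'\le0$, the function $y=\omega n-n'$ satisfies $-y'\ge\omega y$. Hence

$$y(2\alpha v_*)\ge\omega(v_1)\exp\int_{2\alpha v_*}^{v_1}\omega\,dv.$$

For large $S$, convexity of $n$ gives $n\ge(y/\omega)(2\alpha v_*)$ throughout $[\alpha v_*,3\alpha v_*/2]$. The ratio $S^{-1}\int_{2\alpha v_*}^{v_1}2\omega\,dv$ is independent of $\Lambda$ and tends to $1$ as $\alpha\to0$. Taking $\alpha$ small and then $S$ large, we obtain

$$\int_0^{v_*}|u|^2dv\ge e^{(1-\delta/4)S}. \tag{E.2}$$

This integral is finite by (B.7).

**Size outside the barrier.** Apply (B.8) from $v_1$ to $v_0$, and (B.5) beyond $v_0$. The only exponential factor is $\exp\big(2\int_{v_1}^{v_*}\sqrt{-q}\,dv\big)$, and all other factors are bounded by powers of $S$. For small $\alpha$ and large $S$, therefore,

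$$\sup_{v\ge v_1}\big(|u|^2+|u'|^2\big)\le e^{\delta S/4}. \tag{E.3}$$

**The long-lived state.** Put $w=\zeta(v/\ell)\,u$ with $\ell=e^{(1-3\delta/4)S}$. By (E.2) and (E.3), the fraction of $\|w\|^2$ lying above $v_*$ is $O(e^{-\delta S/4})$, and

$$\|(H-1)w\|\le C\ell^{-1/2}e^{\delta S/8}\le Ce^{-(1-5\delta/8)S}\|w\|. \tag{E.4}$$

Since $w$ is real, the differential operator (3.1) is symmetric on $C_c^\infty+\mathbb Cw$. It commutes with complex conjugation there, so it has a self-adjoint extension whose domain contains $w$.

For this extension, (E.4) shows that $w/\|w\|$ changes by $o(1)$, apart from a phase, during rescaled times of size at most $e^{(1-\delta)S}$. The rescaled time is $\Lambda T$, so this covers $|T|\le e^{(1-\delta)S}$ when $\Lambda\le1$. Projecting onto the spectral interval $[1-\delta,1+\delta]$ also changes $w/\|w\|$ by $o(1)$. The normalized projection therefore satisfies (5.3). ∎

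## References

1. S. W. Hawking and R. Penrose, Proc. R. Soc. Lond. A **314**, 529 (1970).
2. B. S. DeWitt, Phys. Rev. **160**, 1113 (1967).
3. W. G. Unruh, Phys. Rev. D **40**, 1048 (1989); M. Henneaux and C. Teitelboim, Phys. Lett. B **222**, 195 (1989).
4. H. S. Sahota, D. Mukherjee and S. Shankaranarayanan, Eur. Phys. J. C **86**, 979 (2026), arXiv:2505.16863.
5. D. Mukherjee, H. S. Sahota and S. Shankaranarayanan, Class. Quantum Grav. **43**, 035015 (2026), arXiv:2601.20286.
6. X.-K. Guo, arXiv:2608.18983.
7. S. Gryb and K. P. Y. Thébault, arXiv:1801.05789 and arXiv:1801.05826.
8. S. Gielen and L. Menéndez-Pidal, Class. Quantum Grav. **37**, 205018 (2020), arXiv:2005.05357.
9. A. Daughton, J. Louko and R. D. Sorkin, Phys. Rev. D **58**, 084008 (1998), arXiv:gr-qc/9805101.
10. S. Pal and N. Banerjee, arXiv:1601.00460.
11. F. Cianfrani, G. Montani and M. Muccino, arXiv:1010.5090.
12. S. Alexander and K. Blakey, arXiv:2608.07467.
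13. R. M. Wald, Phys. Rev. D **28**, 2118 (1983).
14. T. Kato, Math. Ann. **162**, 258 (1966).
15. J. D. Dollard, J. Math. Phys. **5**, 729 (1964); D. R. Yafaev, Theor. Math. Phys. **45**, 992 (1980).
16. S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. **20**, 207 (1967).
17. J. Dereziński and D. Siemssen, Pure Appl. Anal. **1**, 215 (2019); A. Vasy, J. Spectr. Theory **10**, 439 (2020); K. Taira, arXiv:2012.07946.
18. G. W. Gibbons and S. W. Hawking, Phys. Rev. D **15**, 2738 (1977).
19. A. Vilenkin, Phys. Rev. D **30**, 509 (1984).
20. C. Bär, N. Ginoux and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization* (EMS, 2007), Theorem 3.2.11.
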